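\documentclass[twocolumn,amsmath,amssymb,nobibnotes,aps,prd]{revtex4-1}
\usepackage{hyperref}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}

\begin{document}

\title{Exact ordering of level spacings and leptonic widths of S-wave quarkonia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Excited quarkonia are often identified by assuming that the S-wave level spacings and the wave functions at the origin decrease with the radial number $n$. Both rules have long been conjectured for all concave potentials. We prove them, for every $n$ and without semiclassical approximation, for a class of confining potentials that contains the Martin, logarithmic and Cornell forms and all their positive combinations. We also obtain a lower bound on ratios of leptonic widths in terms of level spacings. For general concave potentials we show that both conjectures are false. In particular, Martin's inequality between the 1S and 2S wave functions does not extend to 2S and 3S. If $\Upsilon(10355)$ and $\Upsilon(10580)$ are the 3S and 4S levels, every potential in the class gives $M(5S)\le 10810\pm3$ MeV, which is $75\pm4$ MeV below $\Upsilon(10860)$. If $\psi(4230)$ and $\psi(4415)$ are the 4S and 5S levels of charmonium, the leptonic width of $\psi(4230)$ must be at least $0.57\pm0.02$ keV.
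\end{abstract}
\maketitle

\subsection*{Introduction}

The vector quarkonium spectrum above the open flavour thresholds has changed considerably in the last decade. The state $\Upsilon(10753)$ has been discovered, and $Y(4260)$ has moved down in mass to become $\psi(4230)$ \cite{PDG,Dai}. Which of the observed states are the 4S, 5S and 6S levels is still debated \cite{Bai,Huang}.

Shah, Parmar and Vinodkumar \cite{Shah} approached this question through the expected fall of the level spacings and leptonic widths with $n$. They took the trend from semiclassical formulae for one fitted power-law potential and concluded that $\Upsilon(10860)$ is not a pure 5S state. The anomalous spacing had earlier been attributed to threshold effects \cite{Licht,Collins}. Such arguments are decisive only if a change of potential cannot reverse the trend.

Few exact results are available on this point. The static potential is increasing and concave \cite{Bachas}, and Martin proved $|\psi_{2S}(0)|<|\psi_{1S}(0)|$ for strictly concave potentials \cite{Martin77}. The extension to all $n$ holds in the WKB approximation \cite{GR,QR} and has been conjectured to hold exactly \cite{Collins,Martin07}. Gupta and S\'anchez-Col\'on \cite{GS} argued for it from an assumed ordering of the radial probabilities, and asked whether there is a counterexample. For the spacings, Martin, Richard and Taxil \cite{MRT} treated small perturbations of the oscillator. Martin's review \cite{Martin07} conjectures, on WKB evidence, that the spacings decrease for every concave potential, and offers only numerical evidence for general power laws (see also \cite{GM}). We know of no earlier proof of either rule for all $n$, even for the Martin or the Cornell potential.

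Here we prove both rules for a class containing these potentials, and disprove both for concave potentials in general. We then derive limits on masses and widths that involve no fitted potential or quark mass.

\subsection*{Methodology}

In units $\hbar=2\mu=1$, with $\mu$ the reduced mass, the S-wave equation is
\begin{equation}\label{sch}
u''=(V-E)u,\qquad u(0)=0 .
\end{equation}
Let $E_1<E_2<\dots$ be the levels and $u_n$ the real normalised eigenfunctions. Put
\begin{equation}
\Delta_n=E_{n+1}-E_n,\quad P_n=u_n'(0)^2=4\pi|\psi_n(0)|^2 .
\end{equation}
We consider potentials with $V(r)\to\infty$ as $r\to\infty$, of the form
\begin{equation}\label{class}
V(r)=V_0+\sigma r+\int_{[0,\infty)}\Big(\frac1{1+t}-\frac1{r+t}\Big)dw(t).
\end{equation}
Here $\sigma\ge0$, and $w$ is a positive measure with $\int(1+t)^{-2}dw<\infty$. Functions of this form are the Pick, or operator monotone, functions on $(0,\infty)$ \cite{Don}. They continue analytically to $\Im r>0$ with $\Im V\ge0$.

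A point mass at $t=0$ gives the Cornell potential $-\alpha/r+\sigma r$. The measure $dw=dt$ gives $\ln r$. The measure $dw=t^\nu\sin(\pi\nu)\,dt/(\pi\nu)$ gives $(r^\nu-1)/\nu$ for $0<|\nu|<1$, which includes the Martin form $\nu\simeq0.1$ used in \cite{Shah}. The class is closed under positive combinations.

\medskip\noindent\textbf{Theorem 1.} \emph{For every confining potential of the form (\ref{class}),}
\begin{align}
\Delta_{n+1}&\le\Delta_n && (n\ge1),\label{Ta}\\
P_{n+1}&\le P_n && (n\ge1),\label{Tb}\\
P_m/P_n&\ge\Delta_m/\Delta_{n-1} && (m\ge n\ge2).\label{Tc}
\end{align}

The linear potential gives equality in (\ref{Tb}).

The proof uses Milne's exact phase-amplitude form of the wave function \cite{Milne}. The value of a non-oscillating choice of amplitude is well known \cite{Hartman,BR}. We select it by decay in the complex $r$ plane, and Step 2 below is an instance of Hille's Green transform \cite{Hille}. The new part is the control of the energy dependence in Steps 3--6.

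\medskip\noindent\emph{Step 1: a complex solution.}
Until Step 8 we assume that $\sigma>0$ and that $w$ has a smooth density with compact support in $(0,\infty)$. After rescaling $r$ and shifting $E$,
\begin{equation}
V(z)=z-\int\frac{b(t)\,dt}{z+t},\qquad b\ge0 .
\end{equation}
This function is smooth on $H=\{\Im z\ge0\}$ and analytic inside, so the same holds for solutions of $f''=(V-E)f$. We have $\Im V>0$ inside $H$, and $\Im V(x)=\pi b(-x)\ge0$ on the real axis. In particular $V$ is real for $x\ge0$. Near infinity $V$ is analytic and equals $z+O(1/z)$.

There is a solution $f(z,E)$, analytic in $E$, with
\begin{equation}\label{asy}
f=(z-E)^{-1/4}e^{\frac23(z-E)^{3/2}}\big[1+O(|z|^{-1/2})\big]
\end{equation}
as $z\to\infty$ in $-\pi/6\le\arg z\le7\pi/6$, uniformly for bounded complex $E$. This follows from the Liouville--Green theorem (\cite{Olver}, Ch.~6, Thm.~11.1). With $a=(z-E)^{-1/4}$, that theorem bounds the relative error by $e^I-1$, where
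\[
I=\int|aa''-(V-z)a^2|\,|dz|
\]
is taken along a path from $\infty e^{2\pi i/3}$ on which $\Re(z-E)^{3/2}$ does not decrease. The integrand is $O(|z|^{-3/2})$. In the plane of $(z-E)^{3/2}$, a horizontal ray followed if necessary by a vertical segment gives $I=O(|z|^{-1/2})$.

By Cauchy's estimates, (\ref{asy}) may be differentiated in $z$ and $E$ within $H$. From now on $E$ is real, a prime means $\partial_z$, and a subscript $E$ means $\partial_E$.

\medskip\noindent\emph{Step 2: the logarithmic derivative.}
By (\ref{asy}), $v(\tau)=f(z+i\tau)$ decays rapidly as $\tau\to+\infty$. It satisfies $\partial_\tau\Im(\bar v\,\partial_\tau v)=-\Im V|v|^2$. Hence, for $z\in H$,
\begin{equation}
\Re(f'\bar f)(z)=\int_0^\infty(\Im V\,|f|^2)(z+i\tau)\,d\tau>0 .
\end{equation}
So $f$ has no zero in $H$, and $p=f'/f$ has positive real part.

Along a horizontal line,
\begin{equation}\label{hor}
\partial_x\Im(f'\bar f)=\Im V\,|f|^2\ge0 .
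\end{equation}
Far to the left $\Im(f'\bar f)$ is positive, because $p=z^{1/2}+o(1)$. It is therefore positive on the whole line. Thus
\begin{equation}\label{quad}
\Re p>0,\qquad \Im p>0\qquad\text{on }H .
\end{equation}

For $x\ge0$, $\Im(f'\bar f)$ is a positive constant $W(E)$. Define
\begin{equation}
F=\frac f{\sqrt W},\quad G=-\frac{F_E}F,\quad Y=\frac{F_{EE}}F=G^2-G_E .
\end{equation}
Note that $G'=-p_E$. Differentiating $F''=(V-E)F$ once and twice in $E$ gives $(F^2G')'=F^2$ and $(F^2Y')'=2GF^2$, that is,
\begin{equation}\label{GY}
G''+2pG'=1,\qquad Y''+2pY'=2G .
\end{equation}
By (\ref{asy}), as $z\to\infty$ in $H$,
\begin{equation}\label{Gasy}
G=p+\kappa+o(1),\qquad G_E=\kappa_E+o(1),
\end{equation}
where $\kappa=W_E/2W$ is real.

\medskip\noindent\emph{Step 3: an averaging formula.}
For $z\in H$ let $z_\tau$ solve $dz_\tau/d\tau=-1/p(z_\tau)$ with $z_0=z$. By (\ref{quad}) this path moves upwards, so it stays in $H$. Since $1/p$ is bounded on $H$, the path exists for all $\tau\ge0$ and $|z_\tau|=O(1+\tau)$.

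For any analytic $y$, the $\tau$ derivative of $e^{-2\tau}y(z_\tau)$ is $-e^{-2\tau}(y'+2py)/p$. The functions $G'$ and $Y'$ grow at most polynomially, so (\ref{GY}) gives
\begin{align}
G'(z)&=\int_0^\infty\frac{e^{-2\tau}}{p(z_\tau)}\,d\tau,\label{avG}\\
Y'(z)&=2\int_0^\infty e^{-2\tau}\frac{G(z_\tau)}{p(z_\tau)}\,d\tau.\label{avY}
\end{align}
From (\ref{quad}) and (\ref{avG}),
\begin{equation}\label{Gp}
\Re G'>0,\qquad \Im G'<0\qquad\text{on }H .
\end{equation}
Along the real axis $\Re G$ therefore increases. Also $\Im G$ decreases to its limit $0$ at $+\infty$, so $\Im G>0$ there.

\medskip\noindent\emph{Step 4: the flux does not decrease with energy.}
For real $x$ let $J=|F|^2\Im p$. Direct differentiation gives
\begin{equation}\label{J1}
J_E=-|F|^2\,(\Im G'+2\Re G\,\Im p).
\end{equation}
For $x\ge0$ we have $J=1$, so $J_E=0$. For $x<0$, (\ref{hor}) gives $J=1-\int_x^0\Im V|F|^2$, whence
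\begin{equation}\label{J2}
J_E=2\int_x^0\Im V\,|F|^2\,\Re G\;dx' .
\end{equation}
If $\Re G(x)\le0$, then $J_E>0$ by (\ref{J1}) and (\ref{Gp}). If $\Re G(x)>0$, then $\Re G>0$ on $[x,0]$, and $J_E\ge0$ by (\ref{J2}). So $J_E\ge0$ in every case, which means
\begin{equation}\label{flux}
\Im G'+2\Re G\,\Im p\le0\quad\text{on the real axis.}
\end{equation}
By (\ref{asy}), $J\to1/W$ as $x\to-\infty$. Hence $1/W$ is nondecreasing in $E$, and $\kappa\le0$.

\medskip\noindent\emph{Step 5: a maximum principle.}
We claim that
\begin{equation}\label{pick}
\Im(G/p)\ge0\qquad\text{on }H .
\end{equation}
Consider the continuous function
\[
q=-\frac{\Im(G\bar p)}{\Re p+\Im p}.
\]
By (\ref{Gasy}), $\Im(G\bar p)=-\kappa\Im p+o(|p|)$. Since $\kappa\le0$, we have $\limsup q\le0$ at infinity. If (\ref{pick}) fails, $q$ therefore attains a maximum $\gamma>0$. Put
\begin{equation}
\xi=\frac{G+\gamma(i-1)}p .
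\end{equation}
Then $|p|^2\Im\xi=(\gamma-q)(\Re p+\Im p)$. So the harmonic function $\Im\xi$ is nonnegative on $H$ and has a zero. We may take this zero $x_*$ on the real axis, since an interior zero forces $\Im\xi\equiv0$.

At $x_*$ the number $\xi$ is real. It is positive, because $\xi\Im p=\Im G+\gamma>0$. Also $\xi\Re p=\Re G-\gamma$. Since $x_*$ minimises $\Im\xi$, the tangential derivative $\Im\xi'$ vanishes there and the inward derivative $\Re\xi'$ is nonnegative.

Now $G'=\xi'p+\xi p'$ and $p'=V-E-p^2$. Taking imaginary parts at $x_*$ gives
\[
\Im G'+2\Re G\,\Im p=(\xi'+2\gamma)\Im p+\xi\Im V>0 .
\]
This contradicts (\ref{flux}) and proves (\ref{pick}).

\medskip\noindent\emph{Step 6: the phase.}
For $x\ge0$ we have $J=1$, so we can write
\begin{equation}
F=\rho^{-1/2}e^{-i\theta},\quad\rho=\Im p,\quad\theta=\int_x^\infty\!\rho\,dx' .
\end{equation}
The constant in the phase is fixed by (\ref{asy}). The definition of $G$ and (\ref{Gp}) give
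\begin{equation}\label{rhoE}
\theta_E=\Im G>0,\quad \rho_E=2\rho\Re G=-\Im G'>0 .
\end{equation}
It follows that
\begin{equation}
\rho\,\partial_E(\theta_E/\rho)=\Im G_E-2\Re G\,\Im G=-\Im Y .
\end{equation}
As $x\to+\infty$, $\rho=|F|^{-2}$ decays faster than any power, and so does $\Im G=\int_x^\infty2\rho\Re G\,dx'$. Together with (\ref{Gasy}), this shows $\Im Y\to0$. By (\ref{avY}) and (\ref{pick}), $\Im Y'\ge0$. Hence $\Im Y\le0$, and
\begin{equation}\label{key}
\partial_E(\theta_E/\rho)\ge0 .
\end{equation}

\medskip\noindent\emph{Step 7: the bound states.}
The function $u=-\Im F=\rho^{-1/2}\sin\theta$ is a real solution on $x\ge0$. Since $\rho'/\rho=-2\Re p\to-\infty$, we have $\theta=O(\rho)$, so $u$ is the decaying solution.

Put $\Phi(E)=\theta(0,E)$ and $k(E)=\rho(0,E)$. The phase $\theta$ decreases strictly from $\Phi$ to $0$, so counting nodes gives $\Phi(E_n)=n\pi$. Integrating $(u'u_E-uu_E')'=u^2$ at $E=E_n$ gives
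\[
\int_0^\infty u^2dx=-u'(0)u_E(0)=\Phi_E(E_n).
\]
Since $u'(0)^2=k(E_n)$,
\begin{equation}\label{FS}
P_n=k(E_n)/\Phi_E(E_n).
\end{equation}
This is an exact form of the familiar semiclassical relation between $|\psi_n(0)|^2$ and $dE_n/dn$ \cite{QR}.

By (\ref{key}), $\Phi_E/k$ is nondecreasing, which proves (\ref{Tb}). By (\ref{rhoE}), $k$ is increasing. Hence the product $\Phi_E=k\cdot(\Phi_E/k)$ is increasing, and for $n\ge2$
\begin{equation}\label{sand}
\pi/\Delta_{n-1}\le\Phi_E(E_n)\le\pi/\Delta_n .
\end{equation}
This proves (\ref{Ta}). For $m\ge n$, (\ref{FS}) gives $P_m/P_n\ge\Phi_E(E_n)/\Phi_E(E_m)$, and (\ref{sand}) then proves (\ref{Tc}).

\medskip\noindent\emph{Step 8: general potentials in the class.}
Replace $\sigma$ by $\sigma+1/j$. Approximate the finite measure $(1+t)^{-2}dw$ weakly by smooth nonnegative densities with compact support in $(0,\infty)$. The bracket in (\ref{class}), multiplied by $(1+t)^2$, is continuous in $t$ and bounded in modulus by $r+1/r$. We thus obtain increasing confining potentials $V_j$ with
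\begin{equation}\label{conv}
V_j\to V\ \text{locally uniformly},\quad |V_j|\le C(r+1/r).
\end{equation}
It remains to show that $E_n$ and $P_n$ converge for any such sequence.

The min-max principle with compactly supported trial functions gives $\limsup_jE_n^{(j)}\le E_n$. Since $V_j\ge-C'(1+1/r)$, Hardy's inequality bounds the $E_n^{(j)}$ from below and bounds the eigenfunctions $u_n^{(j)}$ in $H_0^1$. Their probability beyond a large radius $R$ is at most a constant times $1/V_j(R)$.

A subsequence of the first $n$ eigenfunctions therefore converges, in $L^2$ and locally uniformly, to $n$ orthonormal eigenfunctions of $V$ with energies at most $E_n$. These must be $\pm u_1,\dots,\pm u_n$, so the levels converge. Finally, each eigenfunction obeys
\[
u'(0)=u(1)-\int_0^1(1-r)(V_j-E)\,u\,dr ,
\]
with $|u|\le C''\sqrt r$ uniformly in $j$. Dominated convergence gives $P_n^{(j)}\to P_n$. This completes the proof of Theorem 1. $\square$

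\subsection*{Spacings and wave functions for general concave potentials}

Every potential (\ref{class}) is increasing and concave, but these two properties alone are not enough.

\medskip\noindent\textbf{Theorem 2.} \emph{(i) For every $N\ge3$ there is a smooth confining potential with $V'>0$ and $V''<0$ for which $P_2<P_3<\dots<P_N$. (ii) There is such a potential for which $\Delta_{n+1}>\Delta_n$ for some $n$.}

\medskip
It suffices to obtain these strict inequalities for
\begin{equation}\label{kink}
V(r)=\min\{r,\;R+\epsilon(r-R)\},\qquad0<\epsilon<1 .
\end{equation}
By Step 8 they persist when the corner is rounded and a small negative multiple of $1/(1+r)$ is added.

Let $c$ and $s$ solve $y''=-xy$ with $c(0)=s'(0)=1$ and $c'(0)=s(0)=0$. For $r\le R$, the solution of (\ref{sch}) with unit slope at the origin is
\begin{equation}\label{phi}
\varphi(r)=s(E)\,c(E-r)-c(E)\,s(E-r).
\end{equation}

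\noindent\emph{Proof of (i).} We use the identity
\[
[\varphi'^2+(E-V)\varphi^2]'=-V'\varphi^2 .
\]
Put $Q(E)=\varphi'(R)^2+(E-R)\varphi(R)^2$, which does not depend on $\epsilon$. At an eigenvalue the identity gives $\int_0^R\varphi^2=1-Q$ and $\epsilon\int_R^\infty\varphi^2=Q$. Thus
\begin{equation}\label{PQ}
1/P_n=1+(1/\epsilon-1)\,Q(E_n).
\end{equation}
From (\ref{phi}), $Q_E(R)=2c(R)c'(R)+s(R)^2$.

Choose $R^3=36$. The power series of $c$ and $s$ give
\begin{gather*}
c(R)=\sum_{j\ge0}(-1)^jc_j,\quad Rc'(R)=\sum_{j\ge0}(-1)^j3jc_j,\\
s(R)/R=\sum_{j\ge0}(-1)^js_j,
\end{gather*}
where $c_0=s_0=1$ and
\[
c_j=\frac{36\,c_{j-1}}{3j(3j-1)},\qquad s_j=\frac{36\,s_{j-1}}{3j(3j+1)} .
\]
The first terms are listed in Table \ref{t1}. From $j=2$ on, the terms of all three series decrease in modulus, so successive partial sums bracket the limits. We obtain
\begin{gather*}
c(R)<-0.566,\qquad Rc'(R)>2.37,\\
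-0.256<s(R)/R<0 .
\end{gather*}
Consequently
\begin{equation}\label{neg}
R\,Q_E(R)<-2(0.566)(2.37)+36(0.256)^2<0 .
\end{equation}

\begin{table}[t]
\caption{Series coefficients for $R^3=36$, to four decimals}\label{t1}
\begin{tabular}{cccccccc}
\hline
$j$&1&2&3&4&5&6&7\\
\hline\hline
$c_j$&6&7.2&3.6&0.9818&0.1683&0.0198&0.0017\\
$s_j$&3&2.5714&1.0286&0.2374&0.0356&0.0037&0.0003\\
\hline
\end{tabular}
\end{table}

Now set $\epsilon=0$ and $E=R$. By Sturm comparison the zeros of $\varphi$, including $r=0$, are at least $\pi/\sqrt R$ apart. Since $R^{3/2}=6<2\pi$, there is at most one zero in $(0,R]$. There is exactly one, because $\varphi(R)=s(R)<0$. Beyond $R$ the solution is linear with slope $c(R)<0$, so it has no further zero.

The $\epsilon=0$ problem therefore has exactly one level below its continuum threshold $R$. By min-max, $E_n\to R$ as $\epsilon\to0$ for every $n\ge2$. For small $\epsilon$, the levels $E_2,\dots,E_N$ lie in an interval on which $Q$ strictly decreases, by (\ref{neg}). Equation (\ref{PQ}) now gives $P_2<\dots<P_N$. $\square$

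\medskip\noindent\emph{Proof of (ii).} Let $R\to\infty$ through the zeros of $c$, and set $\epsilon=R^{-3/4}$ and $E=R+t/\sqrt R$. For $r>R$ the decaying solution is $\Ai(R^{-1/4}(r-R)-t)$. The levels are therefore the zeros of the entire function
\begin{equation}
D(t)=\varphi'(R)\Ai(-t)-R^{-1/4}\varphi(R)\Ai'(-t).
\end{equation}
The standard Airy asymptotics \cite{Olver} show that $|c'(R)|$ is of exact order $R^{1/4}$, while $s(R)=O(R^{-1/4})$ and $s'(R)=O(R^{1/4})$. As functions of $t$, both $c(E)$ and $s(E)$ solve $y_{tt}=-(1+tR^{-3/2})y$. Hence, uniformly for bounded complex $t$,
\[
c(E)=\frac{c'(R)}{\sqrt R}\,[\sin t+o(1)],\quad s(E)=O(R^{-1/4}).
\]
By (\ref{phi}), $\varphi(R)=O(R^{-1/4})$ and $\varphi'(R)=c(E)+O(R^{-5/4})$. Thus
\begin{equation}
\sqrt R\,D(t)/c'(R)\longrightarrow\sin t\;\Ai(-t).
\end{equation}
In $[2,5]$ the limit has exactly three zeros, all simple, at $2.338\ldots$, $\pi$ and $4.087\ldots$. By Hurwitz's theorem, three consecutive levels have $t$ values tending to these points. The lower gap tends to $0.803\ldots$ and the upper gap to $0.946\ldots$. So the spacing increases when $R$ is large. $\square$

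\subsection*{Masses and decay widths of bottomonium and charmonium states}

We use the same mass and width formulae as \cite{Shah}, with an arbitrary confining potential (\ref{class}). The vector and pseudoscalar masses are
\begin{equation}
M_n=2m_Q+E_n+\tfrac14\delta_n,\qquad M_n^P=M_n-\delta_n ,
\end{equation}
where the hyperfine splitting $\delta_n$ is a positive constant times $P_n$. By (\ref{Tb}), $\delta_n$ is nonincreasing. For $n\ge2$ this gives
\[
\Delta_n-\tfrac14\delta_2\le M_{n+1}-M_n\le\Delta_n .
\]
Combining this with (\ref{Ta}), for $m\ge n\ge2$,
\begin{equation}\label{mass}
M_{m+1}-M_m\le M_{n+1}-M_n+\tfrac14\delta_2 .
\end{equation}

The widths are $\Gamma^{ee}_n\propto P_n/M_n^2$ and $\Gamma^{\gamma\gamma}_n\propto P_n/(M_n^P)^2$, with radiative factors independent of $n$. Since $M_n^P$ strictly increases, the di-gamma widths strictly decrease with $n$. For the leptonic widths, (\ref{Tb}) and (\ref{Tc}) give
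\begin{equation}\label{width}
\frac{M_{m+1}-M_m}{\Delta_{n-1}}\le\frac{M_m^2\Gamma^{ee}_m}{M_n^2\Gamma^{ee}_n}\le1
\quad(m\ge n\ge2).
\end{equation}

Table \ref{t2} shows the limits that follow from (\ref{mass}) with $n=3$. The 3S and 4S levels are taken to be $\Upsilon(10355)$ and $\Upsilon(10580)$ for $b\bar b$, and $\psi(4040)$ and $\psi(4230)$ for $c\bar c$. The errors are experimental only.

\begin{table}[t]
\caption{Inputs \cite{PDG} and upper limits on the 5S and 6S vector masses, in MeV}\label{t2}
\begin{tabular}{lcc}
\hline
 & $b\bar b$ & $c\bar c$\\
\hline\hline
$M_3$ (input) & $10355.1\pm0.5$ & $4039.6\pm4.3$\\
$M_4$ (input) & $10579.4\pm1.2$ & $4222.1\pm2.3$\\
$\delta_2$ (input) & $24\pm4$ & $48.4\pm0.9$\\
\hline
limit on $M_5$ & $10810\pm3$ & $4417\pm6$\\
limit on $M_6$ & $11040\pm4$ & $4611\pm11$\\
\hline
\end{tabular}
\end{table}

\subsection*{Results and discussion}

The trend that Ref.~\cite{Shah} drew from one semiclassical fit is exact for all $n$ throughout the class (\ref{class}). Theorem 2 shows that it does not follow from the concavity of the static potential. This disproves the two conjectures on concave potentials stated in \cite{Collins,Martin07}, and supplies the counterexample asked for in \cite{GS}.

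In bottomonium, $\Upsilon(10860)$ has mass $10885.2^{+2.6}_{-1.6}$ MeV \cite{PDG}, which exceeds the 5S limit by $75\pm4$ MeV. If the better established $\delta_1=61.7\pm2.0$ MeV is used as an upper bound for $\delta_2$, the excess is still 66 MeV. Hence no potential in the class has $\Upsilon(10355)$, $\Upsilon(10580)$ and $\Upsilon(10860)$ as its 3S, 4S and 5S levels. To keep this assignment, mixing or other effects must shift the three masses by amounts $d_n$ with $d_5-2d_4+d_3\ge75\pm4$ MeV.

The leptonic width of $\Upsilon(10860)$, also cited as evidence in \cite{Shah}, is not conclusive. Its value $0.31\pm0.07$ keV \cite{PDG10} is within one standard deviation of the limit $0.26\pm0.03$ keV that (\ref{width}) gives from the 4S width.

If $\Upsilon(11020)$, at $11000\pm4$ MeV, is the 6S level, then (\ref{mass}) requires $M_5\ge10787\pm2$ MeV. So $\Upsilon(10753)$, at $10756.6\pm2.8$ MeV \cite{Dai}, and $\Upsilon(11020)$ cannot be the pure 5S and 6S levels together. The same inequality rules out combining the 5S mass of 10755 MeV found in \cite{Shah} with the 6S candidate at 10996 MeV considered there.

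In charmonium, taking $\psi(4230)$ as the 4S level puts $\psi(4415)$ at the edge of the allowed 5S range. It also excludes a 5S level near the value 4464 MeV proposed in \cite{Shah}. If $\psi(4230)$ and $\psi(4415)$ are the 4S and 5S levels, we may apply (\ref{width}) with $n=2$ and $m=4$. The spin-averaged spacing $\Delta_1=605$ MeV \cite{PDG} and $\Gamma_2^{ee}=2.35\pm0.04$ keV \cite{PDG10} give
\begin{equation}
\Gamma^{ee}[\psi(4230)]\ge0.57\pm0.02\ \text{keV}.
\end{equation}
A clearly smaller measured width would exclude this assignment for the whole class.

These limits hold for the single-channel nonrelativistic equation with a first-order contact hyperfine term, and they depend on the stated assignments. They do not cover relativistic kinematics, coupled channels, or potentials outside (\ref{class}), such as exponentially screened ones. A violation shows that something beyond this framework is needed, but does not identify it.

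\end{document}
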